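\documentclass[10pt,reqno]{amsart}
\usepackage{amsmath,amsfonts,amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}
\def\R{\mathbb{R}}
\def\p{\partial}
\def\vp{\varphi}
\def\Ric{\operatorname{Ric}}
\def\II{\mathrm{II}}
\def\dv{\operatorname{div}}
\numberwithin{equation}{section}

\begin{document}

\title[Gaussian Area of Convex Boundaries]{Gaussian Area of Convex Boundaries in Riemannian Manifolds with Nonnegative Ricci Curvature}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider a compact Riemannian manifold $M^n$ with nonnegative Ricci curvature and convex boundary. We prove that the Gaussian area of $\p M$ about any point is at most $300\,n^{1/4}\sqrt{\log(e/\gamma)}$, where $\gamma$ is the Gaussian volume of $M$. This extends K.~Ball's reverse isoperimetric theorem from Euclidean convex bodies to manifolds with a lower Ricci bound, up to the logarithmic factor, and the exponent $1/4$ is optimal. As applications, we obtain an explicit local bound for the area of the boundary and an upper bound of Cheng type for the first Robin eigenvalue of the $p$-Laplacian.
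\end{abstract}

\maketitle

\section{Introduction and Main Results}

Under a lower bound on the Ricci curvature, the Laplace comparison theorem controls volumes and eigenvalues by those of model spaces. For the first Dirichlet eigenvalue this goes back to Cheng \cite{Cheng} and Kasue \cite{Kasue84}. For the first Robin eigenvalue it is due to Savo \cite{Savo} and, for the $p$-Laplacian, to Li and Wang \cite{LW}. The upper bound of Cheng type in \cite{LW} concerns geodesic balls. To use a radial test function on a general manifold with boundary, one has to estimate its integral over the boundary. This leads to a basic question: how large can a convex boundary be under a lower Ricci bound?

In Euclidean space the answer depends on the dimension in a subtle way. Ball \cite{Ball} proved that the Gaussian area of the boundary of a convex body in $\R^n$ is at most $4n^{1/4}$, and Nazarov \cite{Nazarov} showed that this order is attained. Ball's bound is the source of the factor $n^{1/4}$ in the multivariate Berry--Esseen theorem of Bentkus \cite{Bentkus}.

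Under a lower bound on the sectional curvature, sharp bounds for the area of the boundary were proved by Petrunin \cite{Petrunin} and by Deng and Kapovitch \cite{DK}. Less is known under a Ricci bound, since the Gauss equation then gives no lower bound for the curvature of the boundary. Bru\`e, Naber and Semola \cite{BNS} proved that the area of the boundary in a unit ball of volume at least $v$ is bounded by a constant $C(n,v)$. Their proof uses neck decompositions, and the constant is not explicit. Sharp global bounds were conjectured by Wang \cite{Wang}.

The purpose of this paper is to prove Ball's estimate under a Ricci bound. Throughout, $(M^n,g)$ is a smooth compact connected Riemannian manifold with $n\ge3$ and nonempty boundary $\Sigma$. We denote by $\nu$ the outward unit normal, and we call $\Sigma$ convex if $\II(X,X)=\langle\nabla_X\nu,X\rangle\geq0$ for all tangent vectors $X$. For $o\in M$, the Gaussian volume and the Gaussian area are
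\begin{equation*}
\gamma_o(M)=(2\pi)^{-n/2}\int_M e^{-d(o,x)^2/2}\,dx,\qquad
\gamma_o^+(\Sigma)=(2\pi)^{-n/2}\int_\Sigma e^{-d(o,x)^2/2}\,dA(x),
\end{equation*}
where $d$ is the distance in $M$. Our main result is the following.

\begin{theorem}\label{Thm A}
Suppose that $\Ric\ge0$ and that $\Sigma$ is convex. Then for every $o\in M$,
\begin{equation*}
\gamma_o^+(\Sigma)\le 300\,n^{1/4}\sqrt{\log\frac{e}{\gamma_o(M)}}.
\end{equation*}
\end{theorem}

\begin{remark}
The order $n^{1/4}$ is optimal among manifolds whose Gaussian volume is bounded below by a small absolute constant; see Section \ref{sec sharp}. In $\R^n$ the logarithmic factor is not needed. We have not been able to remove it in general, and we do not prove the sharp conjectures of \cite{Wang}.
\end{remark}

\begin{remark}
Convexity cannot be replaced by the lower bound on the mean curvature that is used in \cite{Kasue84,LW,Savo}. Consider one side of the Schwarz P minimal surface of period $\varepsilon$ in a fixed flat $3$-torus. As $\varepsilon\to0$, its Gaussian volume stays bounded below, while its Gaussian area is of order $1/\varepsilon$.
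\end{remark}

For $1<p<\infty$ and $\alpha>0$, the first Robin eigenvalue of the $p$-Laplacian is
\begin{equation*}
\lambda_p(M,\alpha)=\inf_{u\ne0}\frac{\int_M|\nabla u|^p+\alpha\int_\Sigma|u|^p}{\int_M|u|^p}.
\end{equation*}
Let $\omega_n$ be the volume of the Euclidean unit ball. In our second theorem, the ball $B_R(o)$ may meet $\Sigma$ in an arbitrary way.

\begin{theorem}\label{Thm B}
Let $M$ be as in Theorem \ref{Thm A}. For $o\in M$ and $R>0$, put $v=|B_R(o)|/(\omega_nR^n)$.
\begin{enumerate}
\item The area of the boundary satisfies
\begin{equation*}
|\Sigma\cap B_R(o)|\le 800\,n^{1/4}\sqrt{\log(e/v)}\;|S^{n-1}|\,R^{n-1}.
\end{equation*}
\item For $1<p<\infty$ and $\alpha>0$,
\begin{equation*}
\lambda_p(M,\alpha)\le\left(\frac{\sqrt{n(n+p)}}{pR}\right)^p+\frac{800\,n^{3/4}\sqrt{\log(e/v)}}{vR}\,\alpha .
\end{equation*}
\end{enumerate}
\end{theorem}

\begin{remark}
Euclidean balls show that the factor in front of $|S^{n-1}|R^{n-1}$ in (1) cannot be less than $1$.
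\end{remark}

We describe the proof of Theorem \ref{Thm A}. Let $c$ be the cosine of the angle between $\nu$ and the minimizing geodesic from a pole $y$. Polar coordinates control the integral of $c$ over $\Sigma$. Following the strategy of Nazarov \cite{Nazarov}, we combine this with a second estimate that is effective where $c$ is small. Nazarov obtains his second estimate from the exterior of the body, which is not available here. We prove instead a Laplace comparison theorem on $\Sigma$, which controls the integral of $1/c$. It degenerates when $y$ is close to $\Sigma$. We therefore move the pole by the Neumann heat flow, using the subsolution property of the Gaussian found by Cheeger and Yau \cite{CY}. The pole spends little time close to $\Sigma$ because the Gaussian volume $V$, as a function of the pole, satisfies a nonlinear Robin inequality of the form $\p_\nu V\le-CV^2$ with $C>0$.

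The paper is organized as follows. Section \ref{sec prelim} contains basic properties of distance functions and of the one-dimensional model. The comparison theorem on $\Sigma$ is given in Section \ref{sec comp}, and the Gaussian volume is studied in Section \ref{sec vol}. Theorems \ref{Thm A} and \ref{Thm B} are proved in Sections \ref{sec A} and \ref{sec B}. Sharpness is discussed in Section \ref{sec sharp}.

\section{Properties of Distance Functions and the One-dimensional Model}\label{sec prelim}

From now on $\Ric\geq 0$ and $\II\geq0$. We write
\begin{equation*}
m=n-1,\qquad \sigma=|S^{n-1}|,\qquad b(x)=d(x,\Sigma).
\end{equation*}
The function $b$ is superharmonic in the interior of $M$, in the distributional sense \cite{Kasue82}.

Any two interior points are joined by a minimizing geodesic lying in the interior \cite{BGS}. By taking limits, any two points of $M$ are joined by a minimizing geodesic. Near $\Sigma$, convexity gives $\nabla^2b\le Cb\,g$. Hence $u=b\circ\beta\geq 0$ satisfies $u''\le Cu$ along any geodesic $\beta$ of $M$ near $\Sigma$. By Gronwall's inequality, a geodesic of $M$ that is tangent to $\Sigma$ stays in $\Sigma$. Thus a minimizing geodesic from an interior point meets $\Sigma$ at most at its endpoint, and does so transversally.

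Let $y\in M$, and let $\xi\in T_yM$ be a unit vector, pointing strictly inward if $y\in \Sigma$. Let $\ell(\xi)$ be the largest time up to which the geodesic in the direction $\xi$ stays in $M$ and minimizes. We write the volume element in polar coordinates as $\theta(t,\xi)t^m\,dt\,d\xi$. We set $\theta=0$ for $t>\ell(\xi)$ and for all other directions. By Bishop's inequality, $0\le\theta\le1$ and $\theta$ is nonincreasing in $t$.

Now let $y$ be an interior point and $r=d(y,\cdot)$. Wherever $r|_\Sigma$ is differentiable, put
\begin{equation*}
c=\sqrt{1-|\nabla^\Sigma r|^2}.
\end{equation*}
At such a point the minimizing geodesic from $y$ is unique, and its final velocity is $\nabla^\Sigma r+c\nu$. By transversality and compactness, $c\ge c_0(y)>0$.

\begin{lemma}\label{lem polar}
Let $y$ be an interior point, and let $E$ be the set of unit vectors $\xi$ with $x(\xi):=\exp_y(\ell(\xi)\xi)\in\Sigma$.
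\begin{enumerate}
\item For every Borel function $f\ge0$ on $\Sigma$,
\begin{equation*}
\int_\Sigma f\,c\,r^{-m}\,dA=\int_Ef(x(\xi))\,\theta(\ell(\xi),\xi)\,d\xi .
\end{equation*}
In particular, $\int_\Sigma c\,r^{-m}\,dA\le\sigma$.
\item For every Lipschitz function $\vp\ge0$ on $M$,
\begin{equation*}
\int_M\Big(\langle\nabla r,\nabla\vp\rangle+\frac mr\vp\Big)\ge\int_\Sigma\vp\,c\,dA .
\end{equation*}
\end{enumerate}
\end{lemma}

\begin{proof}
(1). By transversality, the map sending $\xi$ to the first point where its geodesic meets $\Sigma$ is smooth near $E$. On $E$ its Jacobian is $\theta\ell^m/c$. Almost every point of $\Sigma$ has exactly one preimage in $E$, so the area formula applies.

(2). The left side equals $\int\!\int_0^{\ell}\p_t(\vp t^m)\,\theta\,dt\,d\xi$. Since $\p_t\theta\le0$, the inner integral is at least the value of $\vp t^m\theta$ at $t=\ell$. We discard the directions outside $E$ and use (1).
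\end{proof}

Our one-dimensional model is the length $\rho$ of a standard Gaussian vector in $\R^n$. Its density and distribution function are
\begin{equation*}
\chi(\rho)=\sigma(2\pi)^{-n/2}\rho^me^{-\rho^2/2},\qquad F(\rho)=\int_0^\rho\chi .
\end{equation*}

\begin{lemma}\label{lem chi}
We have $\chi^2/F\le6$, $\int_0^\infty\chi^2/F\,d\rho\le\sqrt6$ and $\int_0^\infty\rho\chi\,d\rho\ge\sqrt m$.
\end{lemma}

\begin{proof}
Since $\chi'=(m/\rho-\rho)\chi$, $\int\rho^2\chi=m+1$ and $\int\rho^{-2}\chi=1/(m-1)$, we have
\begin{equation*}
\int_0^\infty\frac{(\chi')^2}{\chi}=2+\frac1{m-1}\le3 .
\end{equation*}
Log-concavity gives $\chi''\le(\chi')^2/\chi$, and $\chi'(0)=0$. Therefore $\chi'\le3$, and $\chi^2=2\int_0^\rho\chi\chi'\le6F$. Next,
\begin{equation*}
\int_0^\infty\frac{\chi^2}F=-\int_0^\infty\chi'\log F\le\Big(\int_0^\infty\frac{(\chi')^2}\chi\Big)^{1/2}\Big(\int_0^\infty\chi\log^2F\Big)^{1/2}\le\sqrt{3\cdot2}.
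\end{equation*}
Finally, $\int\rho\chi=m\int\rho^{-1}\chi\ge m/\int\rho\chi$.
\end{proof}

For $s>0$ we define
\begin{gather*}
G_s(x,y)=(4\pi s)^{-n/2}e^{-d(x,y)^2/4s},\\
V(y,s)=\int_MG_s(x,y)\,dx,\qquad P(y,s)=\int_\Sigma G_s(x,y)\,dA(x).
\end{gather*}
With $r=d(x,y)$ and $\rho=r/\sqrt{2s}$, we have
\begin{equation}\label{eq Gchi}
\sigma r^mG_s=\frac{\chi(\rho)}{\sqrt{2s}},\qquad V(y,s)=\frac1\sigma\int\!\!\int_0^\infty\chi(\rho)\,\theta(\sqrt{2s}\,\rho,\xi)\,d\rho\,d\xi\in(0,1].
\end{equation}

\section{An Extension of the Laplace Comparison Theorem}\label{sec comp}

The restriction of $r$ to $\Sigma$ satisfies an intrinsic differential inequality. The operator involved is the mean curvature operator for spacelike graphs in a Lorentzian product.

\begin{prop}\label{prop comp}
Let $y$ be an interior point and $r=d(y,\cdot)$. Then
\begin{equation}\label{eq comp}
\dv_\Sigma\left(\frac{\nabla^\Sigma r}{\sqrt{1-|\nabla^\Sigma r|^2}}\right)\le\frac{m}{r\,c}
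\end{equation}
on $\Sigma$, in the distributional sense.
\end{prop}

\begin{proof}
First let $u$ be smooth near a point of $\Sigma$, with $|\nabla u|=1$ and $c=\p_\nu u>0$. Put $T=\nabla^\Sigma u$. Then
\begin{equation*}
0=\nabla^2u(\nabla u,\nu)=c\,\nabla^2u(\nu,\nu)+T(c)-\II(T,T).
\end{equation*}
Inserting this in $\Delta u=\dv_\Sigma T+c\operatorname{tr}\II+\nabla^2u(\nu,\nu)$ gives
\begin{equation}\label{eq smooth}
\dv_\Sigma\Big(\frac Tc\Big)=\frac{\Delta u}c-\operatorname{tr}\II-\frac{\II(T,T)}{c^2}\le\frac{\Delta u}{c}.
\end{equation}

We now use Calabi's support functions. Let $x\in\Sigma$, let $\beta$ be a minimizing geodesic from $y$ to $x$, and let $0<\varepsilon<r(x)$. The point $\beta(\varepsilon)$ is not conjugate to $x$ along $\beta$. For $x'\in M$ near $x$, let $u_\varepsilon(x')$ be $\varepsilon$ plus the length of the geodesic near $\beta$ from $\beta(\varepsilon)$ to $x'$. By transversality this geodesic lies in $M$. So $u_\varepsilon$ is smooth, $|\nabla u_\varepsilon|=1$, and $u_\varepsilon\ge r$ with equality at $x$. Moreover $\Delta u_\varepsilon(x)\le m/(r(x)-\varepsilon)$.

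Taking $r(x)-\varepsilon$ equal to a small fixed number shows that $r|_\Sigma$ is semiconcave. By Alexandrov's theorem it is twice differentiable almost everywhere. At such a point, \eqref{eq comp} follows from \eqref{eq smooth} and the ellipticity of the operator, upon letting $\varepsilon\to0$.

To pass to distributions, mollify $r|_\Sigma$ in a chart to get smooth functions $r_j$. For large $j$ we have $|\nabla^\Sigma r_j|^2\le1-c_0^2/2$, and the Hessians of $r_j$ are uniformly bounded above. Hence the left side of \eqref{eq comp} for $r_j$ is uniformly bounded above. It converges almost everywhere to its pointwise value for $r$. We multiply by a nonnegative test function, integrate by parts, and apply Fatou's lemma.
\end{proof}

The following quantity measures how close an interior point $y$ is to the boundary:
\begin{equation}\label{eq N}
N(y)=\frac{\sqrt m}{\sigma}\int_\Sigma c\,r^{-n}\,dA .
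\end{equation}

\begin{prop}\label{prop pole}
For every interior point $y$ and $\frac12\le s\le1$,
\begin{equation*}
P(y,s)\le(12m)^{1/4}\sqrt{V(y,s)N(y)}+\sqrt6 .
\end{equation*}
\end{prop}

\begin{proof}
Below, $\chi$ and $F$ are evaluated at $\rho=r/\sqrt{2s}$. By Lemma \ref{lem polar}(1), \eqref{eq Gchi} and the monotonicity of $\theta$,
\begin{equation}\label{eq c}
\frac1\sigma\int_\Sigma r^{-m}F\,c\,dA\le V(y,s).
\end{equation}
Let $\Phi(r)=\int_{r/\sqrt{2s}}^\infty\chi^2/F\,d\rho$. Testing \eqref{eq comp} with $\Phi(r)r^{-m}$ and using $|\nabla^\Sigma r|^2=1-c^2$ gives
\begin{equation*}
\int_\Sigma r^{-m}\frac{-\Phi'}c\,dA\le\int_\Sigma r^{-m}c\Big(\frac{m\Phi}r-\Phi'\Big)dA .
\end{equation*}
By Lemmas \ref{lem chi} and \ref{lem polar}(1), this implies
\begin{equation}\label{eq 1/c}
\frac1\sigma\int_\Sigma r^{-m}\frac{\chi^2}{F\,c}\,dA\le\sqrt{12sm}\,N(y)+6 .
\end{equation}
Since $\sqrt{2s}\,P=\sigma^{-1}\int_\Sigma r^{-m}\chi\,dA$, the Cauchy--Schwarz inequality with \eqref{eq c} and \eqref{eq 1/c} yields
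$2sP^2\le V(\sqrt{12sm}\,N+6)$. The claim follows from $V\le1$ and $\frac12\le s\le 1$.
\end{proof}

\section{Properties of the Gaussian Volume}\label{sec vol}

Let $y$ be an interior point, $G=G_s(\cdot,y)$, and $\vp\ge0$ a Lipschitz function. Applying Lemma \ref{lem polar}(2) to $\vp\,rG/2s$ gives
\begin{equation}\label{eq sub}
\int_M\big(\langle\nabla G,\nabla\vp\rangle+\vp\,\p_sG\big)\le-\int_\Sigma\vp\,\frac{rc}{2s}\,G\,dA .
\end{equation}
This is the subsolution property of \cite{CY}, with the boundary term retained.

\begin{prop}\label{prop V}
The Lipschitz function $V=V(\cdot,s)$ has the following properties.
\begin{enumerate}
\item $|\nabla\log V|^2\le s^{-1}\log(1/V)$ almost everywhere.
\item For every Lipschitz function $\vp\ge0$,
\begin{equation*}
\int_M\big(\langle\nabla V,\nabla\vp\rangle+\vp\,\p_sV\big)\le-\frac{\sqrt\pi}{2\sqrt s}\int_\Sigma\vp\,V^2\,dA .
\end{equation*}
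\end{enumerate}
\end{prop}

\begin{proof}
Let $\Gamma$ be the standard Gaussian measure on $T_xM$. Using polar coordinates at $x$, put $\Theta(z)=\theta(\sqrt{2s}\,|z|,z/|z|)$. Then $0\le\Theta\le1$ and $V(x)=\int\Theta\,d\Gamma$.

(1). For almost every $x$, differentiation under the integral gives
$\nabla V(x)=(2s)^{-1/2}\int z\,\Theta\,d\Gamma$. We now use the standard Gaussian level-one inequality. If $\zeta=V^{-1}\int z\,\Theta\,d\Gamma$, then by Jensen's inequality
\begin{equation*}
e^{|\zeta|^2}\le V^{-1}\int e^{\langle\zeta,z\rangle}\Theta\,d\Gamma\le V^{-1}e^{|\zeta|^2/2}.
\end{equation*}
So $|\zeta|^2\le2\log(1/V)$.

(2). Integrate \eqref{eq sub} over $y\in M$. For almost every $x\in\Sigma$,
\begin{equation*}
\int_M\frac{rc}{2s}\,G_s(x,y)\,dy=\frac1{\sqrt{2s}}\int z_1\,\Theta\,d\Gamma,\qquad z_1=-\langle z,\nu\rangle .
\end{equation*}
The image of $\Theta\,d\Gamma$ under $z_1$ is a measure on $[0,\infty)$ with mass $V(x)$ and density at most $(2\pi)^{-1/2}$. Its first moment is therefore at least $\frac12\sqrt{2\pi}\,V(x)^2$.
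\end{proof}

Fix $o\in M$ and put $V_0=V(o,1)$. Let $K=K(y,t)$ be the Neumann heat kernel with pole $o$, and define the probability measure
\begin{equation*}
d\mu=2K(y,t)\,dy\,dt\qquad\text{on }M\times(0,\tfrac12).
\end{equation*}
In the rest of this section and in Section \ref{sec A}, $V$ and $P$ are evaluated at $(y,s)$ with $s=1-t$, unless other arguments are shown. For a Lipschitz function $h(y,t)$, the integral $\int_MKh$ tends to $h(o,0)$ as $t\to0$, and for almost every $t$,
\begin{equation}\label{eq ddt}
\frac d{dt}\int_MKh=\int_M\big(K\,\p_th-\langle\nabla K,\nabla h\rangle\big).
\end{equation}

\begin{lemma}\label{lem flow}
We have
\begin{equation*}
P(o,1)\le\int P\,d\mu,\qquad \int\log(1/V)\,d\mu\le(2\log2)\log(1/V_0).
\end{equation*}
\end{lemma}

\begin{proof}
For an interior point $x$, \eqref{eq ddt} and \eqref{eq sub} show that $\int_MK(y,t)G_{1-t}(y,x)\,dy$ is nondecreasing in $t$. So it is at least $G_1(o,x)$. By continuity the same holds for $x\in\Sigma$, and we integrate over $x\in\Sigma$ and $t$.

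Next we use Proposition \ref{prop V}(2) with $\vp=K/V$, followed by Proposition \ref{prop V}(1):
\begin{equation*}
\frac d{dt}\int_MK\log\frac1V\le\int_MK|\nabla\log V|^2\le\frac1{1-t}\int_MK\log\frac1V .
\end{equation*}
Hence $\int_MK\log(1/V)\le(1-t)^{-1}\log(1/V_0)$, and we integrate in $t$.
\end{proof}

The next proposition limits the mass that $\mu$ can place near the boundary, separately at each level $\eta$ of the Gaussian volume. For $0<\eta\le1$, put
\begin{equation*}
\Lambda(\eta)=\eta^2+\frac{4\eta}{\eta+V_0}+12\int\frac{\eta V^2}{(\eta+V)^3}\log\frac1V\,d\mu .
\end{equation*}
Since $\int_0^\infty V^2(\eta+V)^{-3}d\eta=\frac12$, Lemma \ref{lem flow} gives
\begin{equation}\label{eq Lambda}
\int_0^1\Lambda(\eta)\frac{d\eta}\eta\le\frac12+4\log\frac2{V_0}+(12\log2)\log\frac1{V_0}\le13\log\frac e{V_0}.
\end{equation}

\begin{prop}\label{prop green}
Let $w$ be a Lipschitz function on $M$ with $0\le w\le b$. Suppose that $-\Delta w\ge f$ in the interior in the distributional sense, where $f\ge0$ is locally bounded. Then for $0<\eta\le1$,
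\begin{equation*}
\int(Y-w)_+\,f\,d\mu\le\Lambda(\eta),\qquad\text{where }Y=\frac{\eta V^2}{(\eta+V)^2}.
\end{equation*}
\end{prop}

\begin{proof}
We first claim that for every Lipschitz function $\vp\ge0$,
\begin{equation}\label{eq w}
\int_M\langle\nabla w,\nabla\vp\rangle\ge\int_Mf\vp-\int_\Sigma\vp\,dA .
\end{equation}
Indeed, use the test function $\vp\min(b/\varepsilon,1)$. This produces the extra term $\varepsilon^{-1}\int_{\{b<\varepsilon\}}\vp\langle\nabla w,\nabla b\rangle$. Integrating along normal segments and using $0\le w\le b$, we see that this term is at most $\int_\Sigma\vp\,dA+O(\varepsilon)$. Letting $\varepsilon\to0$ gives \eqref{eq w}.

Let primes denote derivatives with respect to $V$. Then
\begin{equation*}
Y'=\frac{2\eta^2V}{(\eta+V)^3},\qquad Y''\le\frac{2\eta^3}{(\eta+V)^4}.
\end{equation*}
Since $\eta V/(\eta+V)\le\frac12$, it follows that
\begin{equation}\label{eq Y}
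YY'\le\frac{\eta}{2(\eta+V)^2},\qquad (Y')^2+Y(Y'')_+\le\frac{2\eta}{(\eta+V)^3}.
\end{equation}
Define
\begin{equation*}
a=(Y-w)_+,\qquad h=\frac{Y^2-a^2}2+\frac{2\eta}{\eta+V},\qquad k=\frac{2\eta}{(\eta+V)^2}-(Y-a)Y'.
\end{equation*}
These functions are Lipschitz and nonnegative, because $0\le a\le Y$ and by \eqref{eq Y}. They satisfy $\nabla h=a\nabla w-k\nabla V$ and $\p_th=k\,\p_sV$. By \eqref{eq ddt},
\begin{align*}
\frac d{dt}\int_MKh={}&\int_M\big(\langle\nabla V,\nabla(Kk)\rangle+Kk\,\p_sV\big)-\int_M\langle\nabla w,\nabla(Ka)\rangle\\
&+\int_MK\big(\langle\nabla a,\nabla w\rangle-\langle\nabla k,\nabla V\rangle\big).
\end{align*}
On $\Sigma$ we have $w=0$, so $a=Y$ and $kV^2=2Y$ there. By Proposition \ref{prop V}(2), the first term on the right is at most $-\sqrt\pi\int_\Sigma KY$. By \eqref{eq w}, the second term is at most $\int_\Sigma KY-\int_MKaf$. For the third term, \eqref{eq Y} gives
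\begin{align*}
\langle\nabla a,\nabla w\rangle-\langle\nabla k,\nabla V\rangle
&=-|\nabla a|^2+\Big((Y')^2+(Y-a)Y''+\frac{4\eta}{(\eta+V)^3}\Big)|\nabla V|^2\\
&\le\frac{6\eta\,|\nabla V|^2}{(\eta+V)^3}.
\end{align*}
Using Proposition \ref{prop V}(1) and $s\ge\frac12$, we arrive at
\begin{equation*}
\frac d{dt}\int_MKh\le-\int_MKaf+12\int_MK\frac{\eta V^2}{(\eta+V)^3}\log\frac1V .
\end{equation*}
Integrate over $0<t<\frac12$ and multiply by $2$. The claim follows from $h\ge0$ and $2h(o,0)\le\eta^2+4\eta/(\eta+V_0)$.
\end{proof}

\section{Proof of Theorem \ref{Thm A}}\label{sec A}

By Proposition \ref{prop pole} and Lemma \ref{lem flow}, we need to bound $\int\sqrt{VN}\,d\mu$. In order to apply Proposition \ref{prop green}, we construct a small superharmonic function whose Laplacian dominates $N$.

\begin{prop}\label{prop W}
For every $\delta>0$ there is a smooth function $W$ on the interior of $M$ such that $0\le W\le\delta$ and $-\Delta W\ge(N-\delta^{-1})_+$.
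\end{prop}

\begin{proof}
Let $Q(x,u)$ solve the heat equation with $Q=1$ at time $u=0$ and $Q=0$ on $\Sigma$, and put $H=1-Q$. Then $0\le H\le 1$, and $\p_\nu H\ge0$ on $\Sigma$. On compact subsets of the interior, $H$ is smooth up to $u=0$ and vanishes there to infinite order. For an interior point $y$, put
\begin{equation*}
j(u)=\int_\Sigma\frac{rc}{2u}\,G_u(x,y)\,dA(x).
\end{equation*}
Fix $u_0>0$. For $0<u<u_0$, inequality \eqref{eq sub} with $\vp=H(\cdot,u_0-u)$ gives
\begin{align*}
\frac d{du}\int_MG_u(x,y)H(x,u_0-u)\,dx
&=\int_M\big(H\,\p_uG+\langle\nabla G,\nabla H\rangle\big)-\int_\Sigma G\,\p_\nu H\,dA\\
&\le-j(u).
\end{align*}
The integral being differentiated is nonnegative and tends to $H(y,u_0)$ as $u\to0$. Therefore
\begin{equation}\label{eq hit}
H(y,u_0)\ge\int_0^{u_0}j(u)\,du .
\end{equation}
Substituting $\rho=r/\sqrt{2u}$ and using \eqref{eq Gchi}, \eqref{eq N} and Lemmas \ref{lem polar}(1) and \ref{lem chi}, we find
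\begin{equation}\label{eq j}
\int_0^\infty j\,du=\frac1\sigma\int_\Sigma c\,r^{-m}\,dA\le1,\qquad
\int_0^\infty\frac j{\sqrt u}\,du=\frac{\sqrt2\,N(y)}{\sqrt m}\int_0^\infty\rho\chi\,d\rho\ge N(y).
\end{equation}

Let $\psi(u)=u^{-1/2}-\delta^{-1}$ and $W=\int_0^{\delta^2}\psi(u)Q(\cdot,u)\,du$. Then $0\le W\le\delta$. Since $\psi$ is decreasing and $\psi(\delta^2)=0$, \eqref{eq hit} gives
\begin{equation*}
-\Delta W(y)=\int_0^{\delta^2}\psi\,\p_uH\,du=\int_0^{\delta^2}(-\psi')H\,du\ge\int_0^{\delta^2}\psi\,j\,du=\int_0^\infty\psi_+\,j\,du .
\end{equation*}
The last integral is nonnegative, and by \eqref{eq j} it is at least $N(y)-\delta^{-1}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{Thm A}]
For $0<\eta\le1$, let $S_\eta=\{\eta\le V<e\eta\}\subset M\times(0,\frac12)$. On this set $Y\ge\eta/4$. Let $0<\delta\le\eta/16$, take $W$ from Proposition \ref{prop W}, and define
\begin{equation*}
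w_1=\min(W+\delta,\,b),\qquad w_2=\int_0^b\Big(1-\frac u{3\delta}\Big)_+du .
\end{equation*}
We have $w_1=b$ on $\{b\le\delta\}$ and $w_1=W+\delta$ on $\{b>2\delta\}$. Both $w_1$ and $w_2$ are Lipschitz and superharmonic, and $0\le w_i\le\min(b,2\delta)$. Moreover,
\begin{equation*}
-\Delta w_1\ge(N-\delta^{-1})_+\mathbf 1_{\{b>2\delta\}},\qquad -\Delta w_2\ge\frac1{3\delta}\mathbf 1_{\{b<3\delta\}} .
\end{equation*}
Since $Y-w_i\ge\eta/8$ on $S_\eta$, Proposition \ref{prop green} yields
\begin{equation*}
\mu\big(S_\eta\cap\{b>2\delta,\ N>2/\delta\}\big)\le\frac{8\delta}\eta\Lambda(\eta),\qquad
\mu\big(S_\eta\cap\{b<3\delta\}\big)\le\frac{24\delta}\eta\Lambda(\eta).
\end{equation*}
Adding these and taking $\delta=2\eta/q^2$, we get
\begin{equation*}
\mu\big(S_\eta\cap\{\sqrt{\eta N}>q\}\big)\le\frac{64\Lambda(\eta)}{q^2}\qquad\text{for }q\ge\sqrt{32}.
\end{equation*}
The left side is also at most $\mu(S_\eta)$ for every $q>0$. Integrating in $q$ gives
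\begin{equation*}
\int_{S_\eta}\sqrt{VN}\,d\mu\le\sqrt e\int_{S_\eta}\sqrt{\eta N}\,d\mu\le\sqrt e\Big(\sqrt{32}\,\mu(S_\eta)+16\sqrt{\Lambda(\eta)\mu(S_\eta)}\Big).
\end{equation*}
Since $0<V\le1$, we have $\int_0^1\mathbf 1_{S_\eta}\,d\eta/\eta=1$ everywhere. We integrate against $d\eta/\eta$, and use the Cauchy--Schwarz inequality and \eqref{eq Lambda}. With $L=\log(e/V_0)\ge1$, this gives
\begin{equation*}
\int\sqrt{VN}\,d\mu\le\sqrt e\big(\sqrt{32}+16\sqrt{13L}\big)\le105\sqrt L .
\end{equation*}
By Lemma \ref{lem flow} and Proposition \ref{prop pole},
\begin{equation}\label{eq final}
P(o,1)\le105\,(12m)^{1/4}\sqrt L+\sqrt6\le200\,n^{1/4}\sqrt{\log\frac{e}{V(o,1)}} .
\end{equation}
Finally, we apply \eqref{eq final} to the metric $2g$. For this metric, $V(o,1)$ and $\sqrt2\,P(o,1)$ are equal to the quantities $\gamma_o(M)$ and $\gamma_o^+(\Sigma)$ of the metric $g$. Since $200\sqrt2<300$, the theorem follows.
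\end{proof}

\section{Proof of Theorem \ref{Thm B}}\label{sec B}

\begin{proof}[Proof of Theorem \ref{Thm B}]
Both statements are invariant under scaling of the metric, with the corresponding scaling of $\alpha$. So we may assume $R=\sqrt n$. The functions $\theta$ and $e^{-t^2/2}$ are nonincreasing in $t$. Chebyshev's integral inequality for the measure $t^m\,dt$ on $[0,\sqrt n]$ therefore gives $\gamma_o(M)\ge vF(\sqrt n)$. The median of the chi-square distribution is less than its mean $n$, so $\gamma_o(M)\ge v/2$. By Theorem \ref{Thm A},
\begin{equation}\label{eq B}
\gamma_o^+(\Sigma)\le300\,n^{1/4}\sqrt{\log(2e/v)}\le400\,n^{1/4}\sqrt{\log(e/v)} .
\end{equation}

(1). We have $|\Sigma\cap B_R(o)|\le(2\pi e)^{n/2}\gamma_o^+(\Sigma)$. By Stirling's formula,
\begin{equation*}
(2\pi e)^{n/2}\le\sqrt\pi\,e^{1/(6n)}\,\sigma\,n^{m/2}\le2\sigma R^{m}.
\end{equation*}
Together with \eqref{eq B}, this proves (1).

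(2). Use the test function $u=e^{-r^2/2p}$ with $r=d(o,\cdot)$. Since $\theta$ is nonincreasing, Chebyshev's inequality gives
\begin{equation*}
\frac{\int_M|\nabla u|^p}{\int_Mu^p}\le p^{-p}\int_0^\infty\rho^p\chi\,d\rho\le p^{-p}(n+p)^{p/2}.
\end{equation*}
The last step follows from $\int\rho^{p+2}\chi=(n+p)\int\rho^p\chi$ and H\"older's inequality. The boundary term in the Rayleigh quotient is $\alpha\gamma_o^+(\Sigma)/\gamma_o(M)$, which we estimate by \eqref{eq B} and $\gamma_o(M)\ge v/2$.
\end{proof}

\section{Sharpness of Theorem \ref{Thm A}}\label{sec sharp}

Nazarov \cite{Nazarov} constructed, for all large $n$, convex polyhedra $\Omega\subset\R^n$ containing the origin such that $\gamma_0^+(\p\Omega)\ge c_1n^{1/4}$ and every facet lies in a hyperplane at distance at least $c_2n^{1/4}$ from the origin. Here $c_1,c_2>0$ are absolute constants. The Gaussian volume of these polyhedra is bounded below. Indeed, the divergence theorem for the field $xe^{-|x|^2/2}$ and the Cauchy--Schwarz inequality give
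\begin{equation*}
c_1c_2\sqrt n\le(2\pi)^{-n/2}\int_{\p\Omega}\langle x,\nu\rangle e^{-|x|^2/2}\,dA=\int_\Omega(n-|x|^2)\,d\Gamma\le\sqrt{2n\,\gamma_0(\Omega)} ,
\end{equation*}
where $\Gamma$ is the standard Gaussian measure. Thus $\gamma_0(\Omega)\ge(c_1c_2)^2/2$. Approximating $\Omega$ by smooth convex bodies, we obtain manifolds as in Theorem \ref{Thm A} for which both sides of the inequality are of order $n^{1/4}$.

\end{document}
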